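\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\EB}{\mathbf E}
\newcommand{\PB}{\mathbf P}
\newcommand{\ce}{\mathcal E}
\newcommand{\cf}{\mathcal F}
\newcommand{\ch}{\mathcal H}
\newcommand{\ck}{\mathcal K}
\newcommand{\fe}{\mathfrak e}
\newcommand{\ep}{\varepsilon}
\newcommand{\1}{\mathbf 1}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Spatial asymptotics with rough noise]{A short proof of the spatial asymptotics\\ for the parabolic Anderson model with rough noise}
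\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen, Hu, Nualart and Tindel on the almost sure growth of the spatial maximum of the parabolic Anderson model, when the noise is white in time and fractional in space with Hurst parameter $H\in(\frac14,\frac12)$. The lower bound exploits the negative correlation of the noise, and needs neither a finite range approximation nor sharp moment estimates. The upper bound rests on an elementary inequality for a many-particle Schr\"odinger operator.
\end{abstract}

\maketitle

\section{Introduction}

We study the highest peaks of the solution to the stochastic heat equation
\begin{equation}\label{eq:pam}
\partial_t u=\tfrac12\partial_x^2u+u\,\dot W,\qquad u(0,\cdot)=1,\qquad t\ge0,\ x\in\R .
\end{equation}
Here $\dot W$ is the space-time derivative of the centered Gaussian field with covariance
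\begin{equation}\label{eq:cov}
\EE[W(s,x)W(t,y)]=\tfrac12(s\wedge t)\big(|x|^{2H}+|y|^{2H}-|x-y|^{2H}\big),\qquad \tfrac14<H<\tfrac12 .
\end{equation}
The equation is taken in the It\^o sense, and is well posed by \cite{HHLNT1,HHLNT2}.

For white noise and for several nonnegative spatial covariances, the order of growth of $\log\max_{|x|\le R}u(t,x)$ was found in \cite{CJK,CJKS}, and the exact constants in \cite{Ch16}. The rough case \eqref{eq:cov} was settled by Chen, Hu, Nualart and Tindel \cite{CHNT}; see \cite{Ly} for further results on rough fields. To state their theorem, let $\cf g(\xi)=\int_\R e^{-i\xi x}g(x)\,dx$, let $\ck$ be the set of real $g\in W^{1,2}(\R)$ with $\|g\|_{L^2}=1$, and put
\begin{equation}\label{eq:E}
D(g)=\int_\R|\cf g^2(\xi)|^2|\xi|^{1-2H}d\xi,\qquad
\ce_\theta=\sup_{g\in\ck}\Big\{\theta D(g)-\tfrac12\|g'\|_{L^2}^2\Big\},\qquad \ce=\ce_1 .
\end{equation}

\begin{theorem}[{\cite[Theorem 1.1]{CHNT}}]\label{thm:main}
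Let $\frac14<H<\frac12$ and $t>0$. Almost surely,
\[
\lim_{R\to\infty}(\log R)^{-\frac1{1+H}}\log\max_{|x|\le R}u(t,x)=c_0(H)\,(t\ce)^{\frac H{1+H}},
\]
where
\[
c_0(H)=(1+H)\Big(\frac{c_H}2\Big)^{\frac1{1+H}}H^{-\frac H{1+H}},\qquad c_H=\frac{\Gamma(2H+1)\sin(\pi H)}{2\pi}.
\]
\end{theorem}

The proof in \cite{CHNT} derives the exact moment asymptotics from a mean field theorem of Chen and Phan \cite{CP} and a coarse graining argument. It converts them into a tail estimate by a large deviation theorem. It then produces independent random variables by truncating the noise, the heat kernel and the Picard iteration, and estimates the resulting errors in high moments. Our proof uses none of these steps. It has two parts.

\smallskip\noindent
\textit{(i) Upper bound.} After smoothing the noise, the $m$-th moment of $u$ is governed by the operator $\frac12\Delta+\sum_{j<k}\gamma(x_j-x_k)$ on $\R^m$. We freeze all particles but one, complete a square, and sum over the choice of the free particle. This bounds the operator by $m$ times the sum of a variational constant and $\gamma(0)$, for every $m\ge3$ (Proposition \ref{prop:mf}). As the error is explicit, the frequency cutoff may grow with $m$, and no large time limit is needed.

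\smallskip\noindent
\textit{(ii) Lower bound.} In the Feynman--Kac formula we keep only the paths that stay in one of $N$ disjoint intervals. Since $H<\frac12$, the noises seen in different intervals are negatively correlated. A Slepian type inequality then shows that the largest of the $N$ contributions is stochastically at least as large as if they were independent (Lemma \ref{lem:slepian}). The tail of one contribution is bounded below by a shift of the noise and H\"older's inequality. This only requires one fixed moment of $u$ to be finite (Lemma \ref{lem:tail}).

\smallskip
Several ideas come from earlier work. The separation of low and high frequencies by H\"older's inequality, the use of hypercontractivity, and the scaling argument in Lemma \ref{lem:var} are those of \cite{CHNT}. Proposition \ref{prop:mf} is a version of the trick of L\'evy-Leblond \cite{LL} and Lieb and Yau \cite{LY}, as presented by Lewin \cite[Section 3]{Le}, in which one of the two groups of particles is a single particle. The finite dimensional comparison behind Lemma \ref{lem:slepian} is the extension of Slepian's inequality by Joag-Dev, Perlman and Pitt \cite{JPP}. The closest precedents we know for part (ii) are \cite{CCGT} and \cite{HL}. The first applies Gaussian comparison to linear functionals of a time-independent rough noise. The second avoids localization for Dirac initial data, but its lower bound for singular covariances concerns a supremum over all regularizations of the solution, and not the solution itself.

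The only result on equation \eqref{eq:pam} that we quote is the existence of a unique solution together with its chaos expansion. Section \ref{sec:prelim} recalls it and derives crude moment bounds. Section \ref{sec:var} contains the analytic estimates, and Section \ref{sec:mom} the sharp upper bound on moments. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}.

\section{The noise and the solution}\label{sec:prelim}

From now on $H$ and $t$ are fixed, and we write $u(x)=u(t,x)$. The letter $C$ denotes constants depending only on $H$ and $t$, and $\|\cdot\|_m$ is the norm of $L^m(\Omega)$.

\subsection{Gaussian framework}

Set $\mu(d\xi)=c_H|\xi|^{1-2H}d\xi$. The noise is an isonormal process $\{W(h),\,h\in\ch\}$ over the real Hilbert space with inner product
\[
\langle h,k\rangle_\ch=\int_0^\infty\!\!\int_\R\cf h(s,\xi)\,\overline{\cf k(s,\xi)}\,\mu(d\xi)\,ds,
\]
where $\cf$ acts on the space variable; see \cite[Section 2]{HHLNT2}. We specify elements of $\ch$ by their Fourier transforms, which are the functions in $L^2(ds\otimes\mu)$ with $\cf h(s,-\xi)=\overline{\cf h(s,\xi)}$.

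Let $I_n$ be the $n$-th multiple Wiener integral. We use the following standard facts \cite[Chapter 1]{Nu}. For symmetric $f$ and $m\ge2$, the isometry and hypercontractivity give
\begin{equation}\label{eq:hyper}
\|I_n(f)\|_2^2=n!\,\|f\|_{\ch^{\otimes n}}^2,\qquad \|I_n(f)\|_m\le m^{n/2}\|I_n(f)\|_2 .
\end{equation}
The Wick exponential $\fe(h)=\exp(W(h)-\frac12\|h\|_\ch^2)=\sum_{n\ge0}\frac1{n!}I_n(h^{\otimes n})$ satisfies
\begin{equation}\label{eq:wick}
\EE\prod_{j=1}^m\fe(h_j)=\exp\sum_{j<k}\langle h_j,h_k\rangle_\ch,\qquad
\|\fe(h)\|_q=\exp\Big(\frac{q-1}2\|h\|_\ch^2\Big),\quad q\ge1 .
\end{equation}
We write $\PB_x$ and $\EB_x$ for the law and the expectation of a Brownian motion $B$ started at $x$, and $p_s$ for the heat kernel on $\R$.

\subsection{Chaos expansion and crude bounds}

By \cite[Section 3.2]{HHLNT2}, equation \eqref{eq:pam} has a unique mild solution, and $u(x)=\sum_{n\ge0}I_n(f_n^x)$. Here $f_0^x=1$, and $f_n^x$ is the symmetric kernel supported by times in $[0,t]$ which equals
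\[
\tfrac1{n!}\,p_{t-s_n}(x-y_n)\,p_{s_n-s_{n-1}}(y_n-y_{n-1})\cdots p_{s_2-s_1}(y_2-y_1)
\]
for $0<s_1<\dots<s_n<t$. For such times, with $s_{n+1}=t$ and $\eta_i=\xi_1+\dots+\xi_i$, we thus have
\begin{equation}\label{eq:kernel}
n!\,\cf f_n^x(s,\xi)=\EB_x\prod_{i=1}^ne^{-i\xi_iB_{t-s_i}}=e^{-ix\eta_n}\prod_{i=1}^ne^{-\frac12(s_{i+1}-s_i)\eta_i^2}.
\end{equation}

A \emph{multiplier} is a bounded even Borel function $a:\R\to\R$. We define
\[
u_a(x)=\sum_{n\ge0}I_n(f_{n,a}^x),\qquad \cf f_{n,a}^x(s,\xi)=a(\xi_1)\cdots a(\xi_n)\,\cf f_n^x(s,\xi).
\]
Thus $u_1=u$. Each field $u_a$ is stationary in $x$, because the law of the noise is translation invariant. The next lemma, which also shows that the series converges, is the only chaos estimate we need.

\begin{lemma}\label{lem:chaos}
Let $0<b<\frac12$ and $A>0$, and suppose that $w(\xi):=c_Ha(\xi)^2|\xi|^{1-2H}\le A|\xi|^b$ for all $\xi$. For $m\ge2$ put
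\[
\lambda=(4k_bAm)^{\frac2{1-b}},\qquad k_b=\int_\R(1+z^2)^{b-1}dz<\infty .
\]
Then, for all $x,y\in\R$,
\[
\|u_a(x)\|_m\le2e^{\lambda t/2},\qquad \|u_a(x)-u_a(y)\|_m\le2\lambda^{b/4}e^{\lambda t/2}|x-y|^{b/2}.
\]
\end{lemma}

\begin{proof}
Let $\phi(\eta)=(1+\eta^2/\lambda)^{b/2}$. The Cauchy--Schwarz inequality gives $(\eta-\eta')^2\le\lambda(1+\eta^2/\lambda)(1+\eta'^2/\lambda)$, so that
\begin{equation}\label{eq:rankone}
w(\eta-\eta')\le A\lambda^{b/2}\phi(\eta)\phi(\eta').
\end{equation}
For $n\ge1$, with $\eta_0=0$, consider
\[
Z_n=\int_{0<s_1<\dots<s_n<t}\int_{\R^n}\phi(\eta_n)\prod_{i=1}^ne^{-(s_{i+1}-s_i)\eta_i^2}\,w(\eta_i-\eta_{i-1})\,d\eta\,ds .
\]
Insert the factor $e^{\lambda t}\prod_ie^{-\lambda(s_{i+1}-s_i)}\ge1$ and integrate each increment $s_{i+1}-s_i$ over $(0,\infty)$. By \eqref{eq:rankone} and $\phi(0)=1$, the remaining integral factorizes:
\[
Z_n\le e^{\lambda t}\Big(A\lambda^{b/2}\int_\R\frac{\phi(\eta)^2}{\lambda+\eta^2}\,d\eta\Big)^n=e^{\lambda t}\big(Ak_b\lambda^{\frac{b-1}2}\big)^n=e^{\lambda t}(4m)^{-n}.
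\]
Now $\phi\ge1$ and $|e^{-ix\eta}-e^{-iy\eta}|^2\le4|x-y|^b|\eta|^b\le4|x-y|^b\lambda^{b/2}\phi(\eta)$. Hence \eqref{eq:kernel} yields
\[
\|I_n(f_{n,a}^x)\|_2^2\le Z_n,\qquad \|I_n(f_{n,a}^x-f_{n,a}^y)\|_2^2\le4|x-y|^b\lambda^{b/2}Z_n .
\]
Since $m^{n/2}Z_n^{1/2}\le2^{-n}e^{\lambda t/2}$, we conclude by applying \eqref{eq:hyper} and summing over $n$.
\end{proof}

As $H>\frac14$, we may take $b=1-2H$. For $|a|\le1$ and $m\ge2$ this gives
\begin{equation}\label{eq:crude}
\|u_a(x)\|_m\le e^{Cm^{1/H}},\qquad \|u_a(x)-u_a(y)\|_m\le e^{Cm^{1/H}}|x-y|^{\frac12-H}.
\end{equation}
In particular $u$ has a continuous version, which is the one considered in Theorem \ref{thm:main}.

\subsection{Smoothing of the noise}

Suppose that $\int a^2d\mu<\infty$. For a path $B\in C([0,t])$, define $h_B\in\ch$ and the bounded continuous even function $\gamma_a$ by
\[
\cf h_B(s,\xi)=\1_{[0,t]}(s)\,a(\xi)\,e^{-i\xi B_{t-s}},\qquad \gamma_a(z)=\int_\R e^{i\xi z}a(\xi)^2\mu(d\xi).
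\]
Then
\begin{equation}\label{eq:inner}
\langle h_B,h_{B'}\rangle_\ch=\int_0^t\gamma_a(B_s-B'_s)\,ds .
\end{equation}
The map $B\mapsto\fe(h_B)$ is bounded and continuous with values in each $L^m(\Omega)$, $m<\infty$, and its integrals over $B$ are understood in these spaces. Comparing chaos expansions by means of \eqref{eq:kernel}, and then using \eqref{eq:wick}, we obtain the Feynman--Kac formulas
\begin{equation}\label{eq:FK}
u_a(x)=\EB_x[\fe(h_B)],\qquad \EE[u_a(0)^m]=\EB_0\exp\int_0^tV_a(B_s^1,\dots,B_s^m)\,ds .
\end{equation}
Here $m\ge2$ is an integer, the $B^j$ are independent Brownian motions, and
\[
V_a(x_1,\dots,x_m)=\sum_{1\le j<k\le m}\gamma_a(x_j-x_k).
\]

Fix a smooth even probability density $\rho$ supported in $[-1,1]$. For $0<\ep<\frac14$ let $\rho_\ep=\ep^{-1}\rho(\cdot/\ep)$, $a_\ep=\cf\rho_\ep$ and $u^\ep=u_{a_\ep}$. Then $\int a_\ep^2d\mu<\infty$, $|a_\ep|\le1$, and $a_\ep\to1$ pointwise as $\ep\to0$. Dominated convergence in the chaos expansion gives
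\begin{equation}\label{eq:conv}
\lim_{\ep\to0}\,\sup_{x\in\R}\|u^\ep(x)-u(x)\|_2=0 .
\end{equation}
In particular $u\ge0$.

\section{Variational estimates and semigroups}\label{sec:var}

This section is deterministic. We first examine the one-particle problem \eqref{eq:E}, and then use it to bound the $m$-particle semigroup appearing in \eqref{eq:FK}.

\subsection{The one-particle problem}

For $g\in\ck$ and $r>0$ let $g_r(x)=r^{1/2}g(rx)$. Then $g_r\in\ck$, and
\begin{equation}\label{eq:scaling}
D(g_r)=r^{2-2H}D(g),\qquad \|g_r'\|_{L^2}^2=r^2\|g'\|_{L^2}^2 .
\end{equation}

\begin{lemma}\label{lem:var}
\emph{(i)} We have $0<\ce<\infty$, and $\ce_\theta=\theta^{1/H}\ce$ for $\theta>0$.

\noindent
\emph{(ii)} There are functions $g\in\ck\cap C_c^\infty(\R)$ with $\|g'\|_{L^2}^2=2(1-H)D(g)$ and with $HD(g)$ arbitrarily close to $\ce$.
\end{lemma}

\begin{proof}
For $g\in\ck$, an integration by parts gives $|\cf g^2(\xi)|\le\min(1,2\|g'\|_{L^2}/|\xi|)$. Hence $D(g)\le C\|g'\|_{L^2}^{2-2H}$, and $\ce<\infty$. The rest of (i) follows from \eqref{eq:scaling}, by taking $r$ small and $r=\theta^{1/(2H)}$ respectively.

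The functional $D$ is continuous on $W^{1,2}(\R)$, since this space is a Banach algebra and $|\xi|^{1-2H}\le1+\xi^2$. We may therefore pick a near maximizer for $\ce$ in $\ck\cap C_c^\infty(\R)$, and replace it by its best dilation. By \eqref{eq:scaling}, the resulting function satisfies $\|g'\|_{L^2}^2=2(1-H)D(g)$, so that $D(g)-\frac12\|g'\|_{L^2}^2=HD(g)$.
\end{proof}

\subsection{The many-particle problem}

The following inequality is the source of the sharp constant in the upper bound.

\begin{proposition}\label{prop:mf}
Let $m\ge3$, and let $a$ be a multiplier with $a^2\le p$ and $\int a^2d\mu<\infty$. Put $\theta=pc_Hm/2$. Then, for all real $\psi\in C_c^\infty(\R^m)$,
\[
\int_{\R^m}\Big(V_a\psi^2-\tfrac12|\nabla\psi|^2\Big)dx\le m\big(\ce_\theta+\gamma_a(0)\big)\int_{\R^m}\psi^2dx .
\]
\end{proposition}

\begin{proof}
For $1\le j\le m$ set
\[
V_j(x)=\sum_{k\ne j}\gamma_a(x_j-x_k),\qquad S_j(\xi)=\sum_{k\ne j}e^{i\xi x_k},\qquad U_j(x)=\frac1{2(m-2)}\int_\R|S_j|^2a^2d\mu .
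\]
Note that $U_j$ does not depend on $x_j$. Freeze the variables $x_k$, $k\ne j$. For $g\in\ck$, the inequality $|zz'|\le\frac{m-2}2|z|^2+\frac1{2(m-2)}|z'|^2$ gives
\[
\int_\R V_j(x)g^2(x_j)\,dx_j=\int_\R(\cf g^2)\,S_j\,a^2d\mu\le\theta D(g)+U_j\le\tfrac12\|g'\|_{L^2}^2+\ce_\theta+U_j .
\]
Apply this to the normalized function $x_j\mapsto\psi(x)$, and integrate over the frozen variables:
\begin{equation}\label{eq:onebody}
\int_{\R^m}\Big(V_j\psi^2-\tfrac12|\partial_j\psi|^2\Big)dx\le\int_{\R^m}(\ce_\theta+U_j)\psi^2dx .
\end{equation}
Clearly $\sum_jV_j=2V_a$. Moreover $\int|S_j|^2a^2d\mu=\sum_{k,l\ne j}\gamma_a(x_k-x_l)$, and each pair $k\ne l$ avoids exactly $m-2$ values of $j$. Therefore
\[
\sum_{j=1}^mU_j=V_a+\frac{m(m-1)}{2(m-2)}\gamma_a(0)\le V_a+m\gamma_a(0).
\]
Sum \eqref{eq:onebody} over $j$ and subtract $\int V_a\psi^2$ from both sides.
\end{proof}

\subsection{Two semigroup bounds}

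Let $G$ be either $\R^m$ or a bounded open interval, let $V$ be bounded and continuous, and set
\[
T_sf(x)=\EB_x\Big[e^{\int_0^sV(B_r)dr}f(B_s);\ B([0,s])\subset G\Big],\qquad Q(\psi)=\int_G\Big(V\psi^2-\tfrac12|\nabla\psi|^2\Big)dx .
\]
It is classical that $(T_s)$ is a self-adjoint semigroup on $L^2(G)$, whose generator has quadratic form $Q$ with form core $C_c^\infty(G)$; see \cite[Section 4.1]{Ch10}. The spectral theorem and Jensen's inequality thus give
\begin{equation}\label{eq:spectral}
\|T_s\|_{L^2\to L^2}\le\exp\Big(s\sup_\psi Q(\psi)\Big),\qquad \langle\psi,T_s\psi\rangle_{L^2}\ge e^{sQ(\psi)},
\end{equation}
where $\psi$ ranges over the real functions in $C_c^\infty(G)$ with $\|\psi\|_{L^2}=1$. We need a pointwise form of the first bound.

\begin{lemma}\label{lem:pointwise}
Let $G=\R^m$. Suppose that $\sup_\psi Q(\psi)\le\ell$ with $\ell\ge0$, and that $V\le K$ with $K\ge\max(1,t^{-1},2t^2)$. Then
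\[
T_t1(0)\le2m+e\,(2K)^me^{\ell t}.
\]
\end{lemma}

\begin{proof}
Let $\Gamma=[-K,K]^m$ and $\tau=1/K$. The Gaussian tail bound gives $T_t\1_{\Gamma^c}(0)\le2m\,e^{Kt-K^2/(2t)}\le2m$. By the Markov property at time $\tau$ and \eqref{eq:spectral},
\[
T_t\1_\Gamma(0)\le e^{K\tau}\big\langle p_\tau^{\otimes m},T_{t-\tau}\1_\Gamma\big\rangle_{L^2}\le e\,(4\pi\tau)^{-m/4}e^{\ell t}(2K)^{m/2}\le e\,(2K)^me^{\ell t}.\qedhere
\]
\end{proof}

\section{Growth of the moments}\label{sec:mom}

Set $\Lambda=(c_H/2)^{1/H}t\ce$. In this section $m$ tends to infinity along the integers.

\begin{theorem}\label{thm:moments}
We have $\log\|u(0)\|_m\le(\Lambda+o(1))\,m^{1/H}$.
\end{theorem}

\begin{proof}
Fix conjugate exponents $p,q>1$. Let $M=m^{1/(2H)}\log m$, and consider the multipliers
\[
a'=\sqrt p\,a_\ep\1_{\{|\xi|\le M\}},\qquad a''=\sqrt q\,a_\ep\1_{\{|\xi|>M\}}.
\]
Since $V_{a_\ep}=V_{a'}/p+V_{a''}/q$, formula \eqref{eq:FK} and H\"older's inequality give
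\begin{equation}\label{eq:split}
\|u^\ep(0)\|_m\le\|u_{a'}(0)\|_m^{1/p}\,\|u_{a''}(0)\|_m^{1/q}.
\end{equation}
The error terms below are uniform in $\ep$.

\smallskip\noindent
\textit{Step 1: Low frequencies.} The function $\gamma_{a'}$ is bounded by
\[
d_m:=p\,\mu([-M,M])=\frac{pc_H}{1-H}\,m^{\frac1H-1}(\log m)^{2-2H}=o(m^{1/H}).
\]
By Proposition \ref{prop:mf}, for large $m$ we may apply Lemma \ref{lem:pointwise} to $V=V_{a'}$, with $K=m^2d_m$ and $\ell=m(\ce_{pc_Hm/2}+d_m)$. In view of \eqref{eq:FK} and Lemma \ref{lem:var}(i), we get
\[
\log\|u_{a'}(0)\|_m\le t\,\ce_{pc_Hm/2}+t\,d_m+O(\log m)=\big(p^{1/H}\Lambda+o(1)\big)m^{1/H}.
\]

\smallskip\noindent
\textit{Step 2: High frequencies.} Fix $b\in(1-2H,\frac12)$, which is possible because $H>\frac14$. Lemma \ref{lem:chaos} applies to $a''$ with $A=qc_HM^{1-2H-b}$. Here
\[
Am=qc_H\,m^{\frac{1-b}{2H}}(\log m)^{1-2H-b}=o\big(m^{\frac{1-b}{2H}}\big),
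\]
so $\lambda=o(m^{1/H})$. Hence $\log\|u_{a''}(0)\|_m\le o(m^{1/H})$.

\smallskip\noindent
\textit{Step 3: Conclusion.} Insert both bounds into \eqref{eq:split} and let $\ep\to0$, using \eqref{eq:conv} and Fatou's lemma. We obtain $\limsup_mm^{-1/H}\log\|u(0)\|_m\le p^{1/H-1}\Lambda$. Finally let $p\downarrow1$.
\end{proof}

The same estimate holds for the maximum over a unit interval.

\begin{corollary}\label{cor:max}
We have $\log\|\max_{[0,1]}u\|_m\le(\Lambda+o(1))\,m^{1/H}$.
\end{corollary}

\begin{proof}
Let $\delta=\frac12-H$ and $X_k=\max_{0\le i<2^k}|u((i+1)2^{-k})-u(i2^{-k})|$. By continuity, for every $n$,
\[
\max_{[0,1]}u\le\max_{0\le i\le2^n}u(i2^{-n})+\sum_{k>n}X_k .
\]
For $m\ge2/\delta$, the bound \eqref{eq:crude} gives $\|X_k\|_m\le2^{k/m}2^{-k\delta}e^{Cm^{1/H}}\le2^{-k\delta/2}e^{Cm^{1/H}}$. We can thus choose $n=O(m^{1/H})$ such that $\sum_{k>n}\|X_k\|_m\le1$. By stationarity,
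\[
\Big\|\max_{[0,1]}u\Big\|_m\le2^{(n+1)/m}\|u(0)\|_m+1 .
\]
Since $(n+1)/m=o(m^{1/H})$, the claim follows from Theorem \ref{thm:moments}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We write $u^*(R)=\max_{|x|\le R}u(x)$ and $c_*=c_0(H)(t\ce)^{H/(1+H)}$.

\subsection{The lower bound by Gaussian comparison}

This subsection does not use Proposition \ref{prop:mf} or Section \ref{sec:mom}. Throughout, $h_B$ is built from the multiplier $a_\ep$. For $j\in\mathbb Z$ let $J_j=(j-\frac14,j+\frac14)$ and
\[
v_j^\ep=\int_{J_j}\EB_x\big[\fe(h_B);\ B([0,t])\subset J_j\big]\,dx .
\]
These variables have the same law, and by \eqref{eq:FK},
\begin{equation}\label{eq:dom}
0\le v_j^\ep\le\int_{J_j}u^\ep(x)\,dx .
\end{equation}
They are not independent, but the dependence works in our favor.

\begin{lemma}\label{lem:slepian}
Let $F:\R\to[0,1]$ be smooth and nonincreasing, with $F'$ of compact support. Then, for all $N\ge1$,
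\[
\EE\prod_{j=0}^{N-1}F(v_j^\ep)\le\big(\EE F(v_0^\ep)\big)^N .
\]
\end{lemma}

\begin{proof}
\textit{Step 1: Sign of the covariance.} The number $\gamma_{a_\ep}(z)$ is the covariance of $\int\rho_\ep'(x-z)W(1,x)\,dx$ and $\int\rho_\ep'(y)W(1,y)\,dy$. For $|z|>2\ep$, formula \eqref{eq:cov} and two integrations by parts give
\begin{align*}
\gamma_{a_\ep}(z)&=-\frac12\iint\rho_\ep'(x)\rho_\ep'(y)|z+x-y|^{2H}dx\,dy\\
&=H(2H-1)\iint\rho_\ep(x)\rho_\ep(y)|z+x-y|^{2H-2}dx\,dy\le0 .
\end{align*}
Distinct intervals $J_j$ are at distance at least $\frac12>2\ep$. By \eqref{eq:inner}, we have $\langle h_B,h_{B'}\rangle_\ch\le0$ whenever $B$ and $B'$ stay in distinct intervals.

\smallskip\noindent
\textit{Step 2: Interpolation.} The variable $v_j^\ep$ is the integral of the bounded continuous map $B\mapsto\fe(h_B)$ against a finite measure on a separable space of paths in $J_j$. It is therefore an $L^2$ limit of finite sums
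\[
\sum_ic_{ji}e^{X_{ji}},\qquad c_{ji}\ge0,\qquad X_{ji}=W(h_{B^{ji}}),
\]
where the $B^{ji}$ are deterministic paths in $J_j$. It suffices to prove that $\EE\prod_jF\le\prod_j\EE F$ for such sums.

Let $\Psi(x)=\prod_jF(\sum_ic_{ji}e^{x_{ji}})$, a function with bounded first and second derivatives. Let $Y$ be a Gaussian vector independent of $X$, whose blocks $(Y_{ji})_i$ are independent and distributed as $(X_{ji})_i$. The covariances of $X$ and $Y$ agree within blocks. Differentiating in $s$ and integrating by parts, we get
\[
\EE\Psi(X)-\EE\Psi(Y)=\frac12\int_0^1\sum_{j\ne j'}\sum_{i,i'}\EE[X_{ji}X_{j'i'}]\;\EE\Big[\partial_{ji}\partial_{j'i'}\Psi\big(\sqrt s\,X+\sqrt{1-s}\,Y\big)\Big]ds .
\]
The covariances on the right are nonpositive by Step 1. The mixed derivatives are nonnegative, since each is a product of two values of $F'\le0$ and of nonnegative factors. Hence $\EE\Psi(X)\le\EE\Psi(Y)$, as required.
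\end{proof}

We next show that a single variable $v_0^\ep$ is large with sufficient probability.

\begin{lemma}\label{lem:tail}
Let $1<q<2$, $\kappa>0$ and $g\in\ck\cap C_c^\infty(J_0)$, and put
\begin{equation}\label{eq:Lsigma}
L=\|g\|_\infty^{-2}\exp\Big(t\kappa c_HD(g)-\frac t2\|g'\|_{L^2}^2\Big),\qquad \sigma=\frac t2\kappa^2c_HD(g).
\end{equation}
There is a constant $C_q$, depending only on $q,H,t$, such that if $L\ge C_q$, then
\[
\PP(v_0^\ep>L/2)\ge e^{-q^2\sigma}\qquad\text{for all sufficiently small }\ep .
\]
\end{lemma}

\begin{proof}
\textit{Step 1: Shift of the noise.} Let $k(s,y)=\kappa\1_{[0,t]}(s)g^2(y)$, so that $\|k\|_\ch^2=2\sigma$. We have
\[
\langle k,h_B\rangle_\ch=\int_0^tV(B_s)\,ds,\qquad V(z)=\kappa\int_\R e^{i\xi z}\,\cf g^2(\xi)\,a_\ep(\xi)\,\mu(d\xi).
\]
Let $(T_s)$ be the semigroup with this potential on $G=J_0$. It preserves positivity, so \eqref{eq:wick} and \eqref{eq:spectral} give
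\[
\EE[v_0^\ep\,\fe(k)]=\langle1,T_t1\rangle_{L^2(J_0)}\ge\|g\|_\infty^{-2}\langle g,T_tg\rangle_{L^2(J_0)}\ge\|g\|_\infty^{-2}e^{tQ(g)}.
\]
As $\ep\to0$ we have $\int Vg^2=\kappa\int|\cf g^2|^2a_\ep\,d\mu\to\kappa c_HD(g)$. Therefore
\begin{equation}\label{eq:tilt}
\liminf_{\ep\to0}\EE[v_0^\ep\,\fe(k)]\ge L .
\end{equation}

\smallskip\noindent
\textit{Step 2: H\"older's inequality.} Since $\EE\fe(k)=1$, the event $\{v_0^\ep\le L/2\}$ contributes at most $L/2$ to the expectation in \eqref{eq:tilt}. The exponents $n=q^2/(q-1)^2$, $q$ and $q^2/(q-1)$ have reciprocals summing to $1$. Hence, for small $\ep$,
\[
\frac L4\le\EE\big[v_0^\ep\,\fe(k);\ v_0^\ep>L/2\big]\le\|v_0^\ep\|_n\;e^{(q-1)\sigma}\;\PP(v_0^\ep>L/2)^{(q-1)/q^2},
\]
where we used \eqref{eq:wick} for $\|\fe(k)\|_q$. By \eqref{eq:dom} and \eqref{eq:crude}, $\|v_0^\ep\|_n\le e^{Cn^{1/H}}$. The lemma follows with $C_q=4e^{Cn^{1/H}}$.
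\end{proof}

\begin{proposition}\label{prop:lower}
Almost surely, $\liminf_{R\to\infty}(\log R)^{-1/(1+H)}\log u^*(R)\ge c_*$.
\end{proposition}

\begin{proof}
\textit{Step 1: A probability bound.} Let $q,\kappa,g$ be as in Lemma \ref{lem:tail}, with $L\ge C_q$. Take $F$ as in Lemma \ref{lem:slepian}, equal to $1$ on $(-\infty,L/4]$ and to $0$ on $[L/2,\infty)$. By \eqref{eq:dom} and these two lemmas, for every integer $N\ge1$ and all small $\ep$,
\[
\EE\prod_{j=0}^{N-1}F\Big(\int_{J_j}u^\ep(x)\,dx\Big)\le\big(1-\PP(v_0^\ep>L/2)\big)^N\le\exp\big(-Ne^{-q^2\sigma}\big).
\]
By \eqref{eq:conv}, the bound persists with $u$ in place of $u^\ep$. The product then equals $1$ on the event $\{u^*(N)\le L/4\}$, whence
\begin{equation}\label{eq:lowprob}
\PP\big(u^*(N)\le L/4\big)\le\exp\big(-Ne^{-q^2\sigma}\big).
\end{equation}

\smallskip\noindent
\textit{Step 2: Choice of the parameters.} Fix $q\in(1,2)$ and a function $g$ as in Lemma \ref{lem:var}(ii). For large $r$ the dilation $g_r$ is supported in $J_0$. With $g_r$ in place of $g$ and $\kappa=2r^{2H}/c_H$, the quantities \eqref{eq:Lsigma} become, by \eqref{eq:scaling},
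\[
\sigma=\frac{2tD(g)}{c_H}\,r^{2+2H},\qquad \log L=(1+H)\,tD(g)\,r^2-\log\big(r\|g\|_\infty^2\big).
\]
Choose $r=r(N)$ so that $\sigma=q^{-3}\log N$. Then, as $N\to\infty$,
\[
\log L\sim c_0(H)\big(tHD(g)\big)^{\frac H{1+H}}\big(q^{-3}\log N\big)^{\frac1{1+H}}.
\]
In particular $L\ge C_q$ for large $N$. The right side of \eqref{eq:lowprob} equals $\exp(-N^{1-1/q})$, which is summable. The Borel--Cantelli lemma and the monotonicity of $u^*$ give, almost surely,
\[
\liminf_{R\to\infty}(\log R)^{-\frac1{1+H}}\log u^*(R)\ge q^{-\frac3{1+H}}\,c_0(H)\big(tHD(g)\big)^{\frac H{1+H}}.
\]
Let $q\downarrow1$ and $HD(g)\to\ce$ along sequences.
\end{proof}

\subsection{The upper bound}

It remains to combine Corollary \ref{cor:max} with Markov's inequality.

\begin{proposition}\label{prop:upper}
Almost surely, $\limsup_{R\to\infty}(\log R)^{-1/(1+H)}\log u^*(R)\le c_*$.
\end{proposition}

\begin{proof}
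Let $\beta=(H/\Lambda)^{H/(1+H)}$. Then $\Lambda\beta^{1+1/H}=H$ and $c_*\beta=1+H$. Fix $c>c_*$. For an integer $R$, take $m=\lceil\beta(\log R)^{H/(1+H)}\rceil$. Stationarity and Corollary \ref{cor:max} give
\begin{align*}
\PP\Big(\log u^*(R)>c(\log R)^{\frac1{1+H}}\Big)
&\le2R\exp\Big(-mc(\log R)^{\frac1{1+H}}+(\Lambda+o(1))\,m^{1+\frac1H}\Big)\\
&=R^{1-c\beta+H+o(1)}=R^{-(c-c_*)\beta+o(1)}.
\end{align*}
This is summable along $R=2^k$. By the Borel--Cantelli lemma and the monotonicity of $u^*$, the upper limit is almost surely at most $c$. Let $c\downarrow c_*$.
\end{proof}

Propositions \ref{prop:lower} and \ref{prop:upper} together prove Theorem \ref{thm:main}.

\begin{remark}
The exact moment asymptotics of \cite{CHNT} were not needed, but they follow at once. By \eqref{eq:conv} and \eqref{eq:crude}, $u^\ep(0)\to u(0)$ in every $L^m(\Omega)$. Thus \eqref{eq:tilt}, \eqref{eq:dom} and H\"older's inequality give $\|u(0)\|_m\ge Le^{-\sigma/(m-1)}$. Take $\kappa=m-1$ and the function $g_r$, with $g$ as in Lemma \ref{lem:var}(ii) and $r^{2H}=c_H(m-1)/2$. This yields $\log\|u(0)\|_m\ge tHD(g)\,r^2-O(\log m)$. Together with Theorem \ref{thm:moments}, we obtain
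\[
\lim_{m\to\infty}m^{-1-\frac1H}\log\EE[u(t,0)^m]=\Big(\frac{c_H}2\Big)^{\frac1H}t\ce .
\]
\end{remark}

\end{document}
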